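\documentclass[paper=a4,english,final]{scrartcl}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SM}{\mathfrak{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
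\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\vol}{vol}

\title{Super Riemann surfaces, theta constants, and the three-loop superstring measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chiral superstring measure is the integral of the super Mumford form over the odd moduli at fixed super period matrix.
We compute it in genus three, where it was known only up to three undetermined coefficients.
It is an explicit rational function of theta constants.
The measure violates the factorization condition on which the holomorphic ansatz for it was built.
Furthermore the hyperelliptic locus, where the measure has poles, contributes no contact term to the vacuum amplitude.
\end{abstract}

\addsec{Introduction}
Let \(\SM_g\) be the moduli space of compact super Riemann surfaces of genus \(g\) with even spin structure.
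A super Riemann surface can be described by a metric and a gravitino on an ordinary surface, and the action of the superstring is a Berezin integral over it, see~\cite{JKT}.
The quantization of this action leads to a holomorphic volume form \(\psi_g\) on \(\SM_g\), the super Mumford form of~\cite{Vor}.
The odd coordinates of \(\SM_g\) are the \(2g-2\) modes of the gravitino that cannot be gauged away.
For \(g\leq3\) they can be integrated out while the super period matrix is held fixed.
The result is called the chiral superstring measure.
It is the measure of the bosonic string multiplied by a modular form \(\Xi\) of weight \(8\) for the theta group \(\Gamma_\theta\).
We prove that in genus three, up to the constant that normalizes \(\psi_3\),
\begin{equation}\label{Main}\tag{\(*\)}
	\Xi=\frac{\theta^{16}\,\chi}{2^{17}\,3^3}\left(144\sum_{G}\frac1{R_G^3}-\Bigl(\sum_{G}\frac1{R_G}\Bigr)^{3}\right).
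\end{equation}
Here \(\theta=\theta[0,0]\), the form \(\chi\) is the product of the \(36\) even theta constants, and \(R_G\) runs through the thirty transforms of \(\theta^4\prod_{a\in\{0,1\}^3}\theta[a,0]\) under \(\Gamma_\theta\).
We also show the following.
\begin{itemize}
	\item At a separating degeneration \(\Xi\) does not tend to the product of the forms of genus one and two.
	\item The poles of \(\Xi\) on the hyperelliptic locus are to be integrated by taking the finite part. There is no further term supported on this locus.
	\item The three-loop vacuum integral of the type II superstring vanishes for every compactly supported cutoff that is a function of the super period matrices.
\end{itemize}

The problem solved by~\eqref{Main} goes back to the computation of the two-loop measure in~\cite{DP02}.
It was proposed in~\cite{DP05} to find the three-loop measure from modularity and factorization, and a holomorphic solution of such constraints was given in~\cite{CDG}.
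However, the true measure has a pole along the hyperelliptic locus, by~\cite[Appendix C.4]{W15}.
Nor can the super period matrix be replaced by a global holomorphic projection, since none exists for \(g\geq3\), see~\cite{DW,CDN}.
The closest earlier result is that of~\cite{DFS}, which extends the algebraic method of~\cite{W13} from genus two to genus three.
It places \(\Xi\) in an explicit three dimensional space, and our proof builds on it.
The three coefficients were left undetermined there, and values for them were conjectured from a regularized factorization hypothesis.
We make no such hypothesis.
We work in a different basis and have not converted our coefficients into theirs.

In the first section we define the measure and recall the result of~\cite{DFS}.

In the second section we carry out the integral over the odd moduli for a sphere with three Neveu--Schwarz nodes.
The input is the boundary behaviour of \(\psi_g\) proved in~\cite{FKP20}.
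The outcome is the leading Fourier coefficient of \(\Xi\).

In the third section we construct a basis of the three dimensional space from theta constants.
We show that an element of this space is determined by its leading coefficient, and~\eqref{Main} follows.

The fourth section treats the hyperelliptic locus and the vacuum integral.

\section{The superstring measure}
We write \(\doteq\) for equality up to a non-zero constant factor.
Let \(\HH\) be the Siegel upper half space of degree three and \(\Gamma=\Sp_6(\Z)\).
The action of \(\gamma\in\Gamma\) on a form \(F\), in the weight of \(F\), is denoted by \(F|\gamma\).
\begin{defn}
	For \(a,b\in\Z^3\) with \(a\cdot b\) even, the theta constant with characteristic \((a,b)\) is
	\[
		\theta[a,b](\Omega)=\sum_{n\in\Z^3}(-1)^{n\cdot b}\exp\left(\pi\ic\,(n+\tfrac a2)^T\Omega\,(n+\tfrac a2)\right).
	\]
	We put \(\theta=\theta[0,0]\), and let \(\chi\) be the product of the \(36\) theta constants with \(a,b\in\{0,1\}^3\).
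	The stabilizer in \(\Gamma\) of the characteristic \(0\in\F_2^6\) is the theta group \(\Gamma_\theta=\Gamma(1,2)\).
\end{defn}
This differs from the usual convention by the sign \((-1)^{a\cdot b/2}\).
Note that
\[
	\theta[a+2a',b+2b']=(-1)^{a'\cdot b}\,\theta[a,b].
\]
The function \(\chi\) is a modular form of weight \(18\) for \(\Gamma\), and \(\HH^\circ=\{\chi\neq0\}\) is the set of period matrices of smooth plane quartics, see~\cite{Igu}.

\begin{ex}\label{ex:Leading}
	The following notation is used throughout.
	For \(\{i,j,k\}=\{1,2,3\}\) let
	\begin{gather*}
		q_k=e^{\pi\ic\Omega_{kk}},\qquad h_k=\pi\ic\Omega_{ij},\qquad Q=q_1q_2q_3,\\
		c_k=\cosh\tfrac{h_k}2,\quad s_k=\sinh\tfrac{h_k}2,\quad C_k=\cosh h_k,\quad S_k=\sinh h_k,\quad \xi_k=\coth h_k,\\
		S=S_1S_2S_3,\qquad \sigma=\sum_k S_k^{-2}=\sum_k(\xi_k^2-1),\qquad \Delta=\xi_1^2+\xi_2^2+\xi_3^2+2\xi_1\xi_2\xi_3-1,\\
		M_0=c_1c_2c_3+s_1s_2s_3,\qquad M_k=s_kc_ic_j+c_ks_is_j.
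	\end{gather*}
	For \(a,b\in\{0,1\}^3\) the quotient \(\theta[a,b]/\prod_k q_k^{a_k/4}\) is holomorphic in \((q,h)\) near \(q=0\).
	Its value at \(q=0\) is read off from the series:
	\begin{equation}\label{eq:ThetaLeading}
		\begin{array}{ll}
			1 & \text{if } a=0,\\
			2 & \text{if } a=\be_k,\\
			4c_k\text{ or }4s_k & \text{if } a=\be_i+\be_j, \text{ according as } b_i=b_j=0 \text{ or } b_i=b_j=1,\\
			8M_0\text{ or }8M_k & \text{if } a=(1,1,1), \text{ according as } b=0 \text{ or } b=\be_i+\be_j.
		\end{array}
	\end{equation}
	With \(X=S_1C_2C_3+C_1S_2S_3\) the duplication formulas give
	\begin{equation}\label{eq:X}
		4M_0M_1=X+S_1,\qquad 4M_2M_3=X-S_1,\qquad X^2-S_1^2=S^2\Delta.
	\end{equation}
	We always assume \(S\neq0\) and \(\Delta\neq0\) when we let \(q\) tend to zero.
	Then none of the values~\eqref{eq:ThetaLeading} vanishes, and their product shows that
	\begin{equation}\label{eq:ChiLeading}
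		\chi\sim2^{38}\,Q^4S^4\Delta\qquad(q\to0).
	\end{equation}
\end{ex}

A super Riemann surface is a complex super manifold of dimension \(1|1\) with an odd distribution that is spanned by \(D=\partial_\zeta+\zeta\partial_z\) in suitable local coordinates \((z|\zeta)\).
Such coordinates are called superconformal.
Everything is understood in families.
Let \(\omega\) be the relative Berezinian, and \(\delta f=(Df)[dz|d\zeta]\) the canonical derivation with values in \(\omega\).

Fix a symplectic homology basis \(A_j,B_j\) and assume that the spinor bundle has no holomorphic sections.
Then the global sections of \(\omega\) have a basis \(\hat\omega_1,\dots,\hat\omega_g\) dual to the \(A_j\).
The super period matrix \(\hat\Omega_{jk}=\oint_{B_k}\hat\omega_j\) is symmetric and reduces to the ordinary period matrix, see~\cite{FKP19}.
The super Mumford isomorphism identifies \(\Ber T^\vee\SM_g\) with \(\Ber_1^5\), where \(\Ber_1\) is the Berezinian of the cohomology of \(\omega\).
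We denote by \(\psi_g\) the volume form that corresponds to \((\hat\omega_1\wedge\dots\wedge\hat\omega_g)^5\).

Over the non-hyperelliptic curves of genus three the six entries of \(\hat\Omega\) form a system of even coordinates.
Hence there is an integration \(\per_*\) along the fibres of \(\hat\Omega\), which have dimension \(0|4\).
Such integrals are computed as follows.
If \((x|\eta)\) are coordinates and \(\hat x=x+\nu\) with \(\nu\) even and nilpotent, the integral of \(F[dx|d\eta]\) along the fibres of \(\hat x\) is
\begin{equation}\label{eq:FibreIntegral}
	\Bigl(\sum_K\frac{(-\partial_x)^K}{K!}\int\nu^KF\,d\eta\Bigr)dx,
\end{equation}
where \(K\) is a multiindex.
To see this, multiply by a test function of \(\hat x\), expand it in \(\nu\), and integrate by parts.

\begin{defn}\label{defn:Xi}
	Choose the homology basis such that the spin structure has characteristic \(0\).
	The function \(\Xi\) on \(\HH^\circ\) is defined by
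	\[
		\per_*\psi_3=\Xi\,\chi^{-1/2}\,d\Omega,\qquad d\Omega=\prod_{j\leq k}d\Omega_{jk}.
	\]
\end{defn}
The factor \(\chi^{-1/2}d\Omega\) is the bosonic Mumford form, see~\cite{BKMP}.
So \(\Xi\) is a section of the eighth power of the Hodge line bundle.
That is, it is holomorphic on \(\HH^\circ\) and of weight \(8\) for \(\Gamma_\theta\).
As in~\cite{DFS}, we regard \(\psi_3\), and hence \(\Xi\), as defined up to a constant factor.

A net is a symmetric \(4\times4\) matrix \(N\) of linear forms in three variables.
If the quartic \(\det N=0\) is smooth, the net determines an even spin structure on it, and every even spin structure on a smooth quartic arises in this way.
The Poincaré residues give a frame \(\varpi\) of the Hodge line bundle, of degree \(-12\) in \(N\).
A holomorphic function \(F\) on \(\HH^\circ\) of weight \(8\) for \(\Gamma_\theta\) can therefore be written, as a section, in the form \(\Phi_F\,\varpi^8\).
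The function \(\Phi_F\) is holomorphic on the nets with smooth determinant, invariant under \(\SL_3\times\SL_4\), and homogeneous of degree \(96\).

The discriminant of \(\det N\) is a constant times \(I^2J\), where \(I\) and \(J\) are irreducible invariants of degrees \(30\) and \(48\).
At a general zero of either of them the quartic has one node and no other singularity.
For these classical facts see~\cite[Section 7]{PSV} and~\cite[Section 4]{DFS}.
Let \(\cV\) be the space of those \(F\) for which \(\Phi_F/(IJ)\) is a polynomial, necessarily an invariant of degree \(18\).

\begin{thm}[{\cite[Sections 4.1--4.7]{DFS}}]\label{thm:DFS}
	The space \(\cV\) has dimension three and contains \(\Xi\).
\end{thm}
The dimension count in~\cite{DFS} is computer assisted.
The theorem does not depend on the conjectural parts of that paper.

\begin{lemma}\label{lemma:Criterion}
	Let \(F\) be holomorphic on \(\HH^\circ\) and of weight \(8\) for \(\Gamma_\theta\).
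	Suppose that \(F|\gamma\) tends to zero for all \(\gamma\in\Gamma\) whenever the quartic tends to a one-nodal quartic with vanishing cycle \(A_1\).
	Then \(F\in\cV\).
\end{lemma}
\begin{proof}
	Both \(\varpi\) and the wedge product of the normalized differentials remain frames of the Hodge line bundle at a one-nodal quartic.
	Thus \(\Phi_F\) tends to zero at the general points of \(IJ=0\).
	By the extension theorems of Riemann and Hartogs it is an entire function.
	Being homogeneous it is a polynomial, and it is divisible by \(I\) and by \(J\).
\end{proof}

\section{Three nodes}
The space \(\SM_g\) has a smooth compactification by stable super Riemann surfaces, see~\cite[Theorem A]{FKP20}.
Near a Neveu--Schwarz node the universal family is given by
\begin{equation}\label{eq:Node}
	z_1z_2=-t^2,\qquad z_1\zeta_2=t\zeta_1,\qquad z_2\zeta_1=-t\zeta_2,\qquad\zeta_1\zeta_2=0.
\end{equation}
Here \((z_1|\zeta_1)\) and \((z_2|\zeta_2)\) are superconformal coordinates on the two branches.
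The gluing parameters \(t\) of the different nodes are part of a coordinate system on the base.

\begin{thm}[{\cite[Theorems B and C]{FKP20}}]\label{thm:FKP}
	The super Mumford isomorphism has a pole of order two along each Neveu--Schwarz boundary divisor.
	Suppose that the node is obtained by gluing two points \(U\) and \(V\) on a surface of genus \(g-1\geq1\) without holomorphic spinors.
	Then
	\begin{equation}\label{eq:Factorization}
		\psi_g\doteq\frac{dt}{t^2}\Bigl(\psi_{g-1}\,[dz_1|d\zeta_1]\,[dz_2|d\zeta_2]+O(t)\Bigr),
	\end{equation}
	where the two brackets are read as volume forms for the positions of \(U\) and \(V\).
\end{thm}
We have written the commutative diagram of~\cite{FKP20} in coordinates, as in~\cite{W13}.
The identification of the conormal bundle in that diagram is local at the node, so it takes \(t\) to a constant multiple of \([dz_1|d\zeta_1][dz_2|d\zeta_2]\).
The bundles \(\Ber_1\) are identified by the residue at the node, so the normalized frames correspond up to a constant.
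For \(g=2\) the right hand side is to be divided by the volume of the translations of the torus.
A super torus with even spin structure has no odd moduli, and for the characteristic \(0\) one has the classical formula
\begin{equation}\label{eq:GenusOne}
	\psi_1\doteq\frac{\theta(\tau)^4}{\eta(\tau)^{12}}\,d\tau\doteq\frac{dq}{q^2}\bigl(1+O(q)\bigr),\qquad q=e^{\pi\ic\tau},
\end{equation}
see~\cite[Section 1.3]{DFS}.

We now consider the stratum where \(A_1\), \(A_2\) and \(A_3\) are all pinched.
For the characteristic \(0\) the three nodes are of Neveu--Schwarz type.
The surface is then \(\PP^{1|1}\) with three pairs of points \(U_j,V_j\) glued.
By a superconformal automorphism we arrange \(U_3=(0|0)\) and \(V_3=(\infty|0)\).
There remain the scalings \((z|\zeta)\mapsto(\lambda^2z|\lambda\zeta)\).
For \(j=1,2\) let \(u_j,v_j\) be the even coordinates of \(U_j,V_j\), and let \([dU_j]\), \([dV_j]\) denote \([dz|d\zeta]\) at these points.
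We write
\[
	Z\ominus Z'=z-z'-\zeta\zeta'\qquad\text{for } Z=(z|\zeta),\ Z'=(z'|\zeta').
\]
The coordinates~\eqref{eq:Node} at the \(j\)-th node satisfy \([dz_1|d\zeta_1][dz_2|d\zeta_2]=\kappa_j[dU_j][dV_j]\), where \(\kappa_j=D\zeta_1(U_j)\,D\zeta_2(V_j)\).
We define \(\hat q_k\), \(\hat h_k\) and \(\hat Q\) from \(\hat\Omega\) as in Example~\ref{ex:Leading}.

\begin{lemma}\label{lemma:Periods}
	Near the stratum the \(\hat h_k\) are holomorphic, and the \(\hat q_j/t_j\) are holomorphic and invertible.
	On the stratum
	\[
		e^{2\hat h_1}=\frac{u_2}{v_2},\qquad e^{2\hat h_2}=\frac{u_1}{v_1},\qquad
		e^{2\hat h_3}=\frac{(U_1\ominus U_2)(V_1\ominus V_2)}{(U_1\ominus V_2)(V_1\ominus U_2)},
	\]
	and \(t_j/\hat q_j=\pm\kappa_j\,(U_j\ominus V_j)\) for \(j=1,2\).
\end{lemma}
\begin{proof}
	The spinor sheaf of the nodal curve is the direct image of \(\mathcal O(-1)\) and has no cohomology.
	Hence the direct image of \(\omega\) is locally free and commutes with base change, see~\cite[Section 3.3]{FKP24}.
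	The \(A\)-periods trivialize it, so the \(\hat\omega_j\) extend holomorphically.
	On the stratum they are determined by their residues, so that \(2\pi\ic\,\hat\omega_j=\delta\log F_j\) with
	\[
		F_j(Z)=\frac{Z\ominus U_j}{Z\ominus V_j}\quad(j=1,2),\qquad F_3(Z)=z.
	\]
	Integrate the Laurent series of \(\hat\omega_j\) in the \(k\)-th neck term by term.
	This gives \(2\pi\ic\,\hat\omega_j=\delta f\) for \(j\neq k\), and \(2\pi\ic\,\hat\omega_j=\delta(\log z_1+f)\) for \(j=k\).
	The function \(f\) extends holomorphically over the node, which has codimension two in the Cohen--Macaulay total space.

	The cycle \(B_k\) runs outside the necks from a point \(P_2\) on the branch of \(V_k\) to a point \(P_1\) on the branch of \(U_k\), and returns through the \(k\)-th neck.
	For \(j\neq k\) both parts of the integral of \(\hat\omega_j\) are holomorphic on the base.
	On the stratum they add up to \(e^{2\pi\ic\hat\Omega_{jk}}=F_j(U_k)/F_j(V_k)\), because \(f\) has the same value at \(U_k\) and at \(V_k\).

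	For \(j=k\) the neck contributes to \(\hat q_j^2\) the factor \(-t_j^2\,e^{f(P_2)-f(P_1)}/\bigl(z_1(P_1)z_2(P_2)\bigr)\).
	Thus \(\hat q_j^2/t_j^2\) is a unit.
	On the stratum we let \(P_1\to U_j\) and \(P_2\to V_j\).
	The quotient \(z_1/(Z\ominus U_j)\) has the value \((D\zeta_1)^2\) at \(U_j\), and similarly at \(V_j\).
	For \(j=1,2\) we find
	\[
		\frac{\hat q_j^2}{t_j^2}=-\frac{(F_j/z_1)(U_j)}{(F_jz_2)(V_j)}=\frac1{\kappa_j^2\,(U_j\ominus V_j)^2}.\qedhere
	\]
\end{proof}

\begin{lemma}\label{lemma:LeadingForm}
	Near the stratum, with \(O(\hat q)\) denoting the ideal \((\hat q_1,\hat q_2,\hat q_3)\),
	\begin{equation}\label{eq:LeadingForm}
		\psi_3\doteq\frac{d\hat q_1\,d\hat q_2\,d\hat q_3}{\hat Q^2}\left(\frac1{\vol\C^\times}\prod_{j=1,2}\frac{[dU_j][dV_j]}{U_j\ominus V_j}+O(\hat q)\right).
	\end{equation}
\end{lemma}
\begin{proof}
	By Theorem~\ref{thm:FKP} and Lemma~\ref{lemma:Periods} the form \(\hat Q^2\psi_3\) is holomorphic.
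	We may therefore restrict it to the three divisors one after the other.
	Apply~\eqref{eq:Factorization} to \(\psi_3\) at the first node, and then to \(\psi_2\) at the second.
	What remains is a torus with four points, and its modulus is \(\tau=\hat\Omega_{33}\).
	Now apply~\eqref{eq:GenusOne}.
	As \(\hat q_3\to0\), the torus in its exponential coordinate becomes \(\PP^{1|1}\) with \(U_3\) glued to \(V_3\), and its translations become the scalings.
	Finally, for \(j=1,2\), Lemma~\ref{lemma:Periods} turns \(\kappa_j\,dt_j/t_j^2\) into \(\pm(U_j\ominus V_j)^{-1}d\hat q_j/\hat q_j^2\) to leading order.
\end{proof}
Formula~\eqref{eq:LeadingForm} is familiar in physics as the first term of the super Schottky expansion, see~\cite{DHFLS}.
Its use here is that the odd integral at fixed \(\hat\Omega\) can be done exactly.

\begin{prop}\label{prop:LeadingCoefficient}
	The leading coefficient of the measure is
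	\[
		\lim_{q\to0}\frac{\Xi}{Q}\doteq\frac\sigma\Delta+\frac3{S^2\Delta^2}.
	\]
\end{prop}
\begin{proof}
	We first treat the reduced stratum.
	Put \(P_+=(u_1-u_2)(v_1-v_2)\) and \(P_-=(u_1-v_2)(v_1-u_2)\).
	Then \(e^{2h_3}=P_+/P_-\) and \(P_+-P_-=(u_1-v_1)(u_2-v_2)\).
	Use the scalings to make \(u_2v_2=1\), and write
	\[
		u_2=e^{h_1},\qquad v_2=e^{-h_1},\qquad u_1=e^{r+h_2},\qquad v_1=e^{r-h_2}.
	\]
	From \(\xi_3=(P_++P_-)/(P_+-P_-)\) we get \(\xi_3+\xi_1\xi_2=\cosh r/(S_1S_2)\).
	Since
	\begin{equation}\label{eq:DeltaSquare}
		\Delta=(\xi_3+\xi_1\xi_2)^2-S_1^{-2}S_2^{-2},
	\end{equation}
	we have \(\sqrt\Delta=\sinh r/(S_1S_2)\) and \(\partial h_3/\partial r=-S_3^2\sqrt\Delta\).
	So \(h_1,h_2,h_3\) are coordinates where \(\Delta\neq0\), and
	\[
		\frac1{\vol\C^\times}\prod_{j=1,2}\frac{du_j\,dv_j}{(u_j-v_j)^2}\doteq\frac{dh_1\,dh_2\,dr}{S_1^2S_2^2}\doteq\varrho\,dh_1\,dh_2\,dh_3,\qquad\varrho=\frac1{S^2\sqrt\Delta}.
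	\]
	In particular \((\hat q,\hat h)\) is a system of even coordinates on the compactification near these points.
	Integration along its fibres commutes with restriction to \(\hat q=0\).

	Write the odd coordinates of \(U_j\) and \(V_j\) as \(\zeta_{U_j}=\alpha_j+\beta_ju_j\) and \(\zeta_{V_j}=\alpha_j+\beta_jv_j\).
	Then \(\zeta_{U_j}\zeta_{V_j}=-(u_j-v_j)\alpha_j\beta_j\), and hence \(U_j\ominus V_j=(u_j-v_j)(1+\alpha_j\beta_j)\).
	The change of odd variables has Berezinian \(\pm(u_j-v_j)^{-1}\).
	The leading term of the bracket in~\eqref{eq:LeadingForm} thus becomes
	\[
		\varrho\,(1-\alpha_1\beta_1)(1-\alpha_2\beta_2)\,[dh_1\,dh_2\,dh_3|d\alpha_1\,d\beta_1\,d\alpha_2\,d\beta_2].
	\]
	By Lemma~\ref{lemma:Periods} we have \(\hat h_1=h_1\), \(\hat h_2=h_2\) and \(\hat h_3=h_3+\nu\), where
	\[
		-2\nu=\frac{\zeta_{U_1}\zeta_{U_2}}{u_1-u_2}+\frac{\zeta_{V_1}\zeta_{V_2}}{v_1-v_2}-\frac{\zeta_{U_1}\zeta_{V_2}}{u_1-v_2}-\frac{\zeta_{V_1}\zeta_{U_2}}{v_1-u_2}.
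	\]
	As \(\nu\) is linear in each pair \((\alpha_j,\beta_j)\), the products \(\nu\alpha_j\beta_j\) vanish.
	Moreover
	\[
		\frac{\nu^2}2=\frac14\Bigl(\frac1{P_-}-\frac1{P_+}\Bigr)\zeta_{U_1}\zeta_{V_1}\zeta_{U_2}\zeta_{V_2}
		=\frac{(P_+-P_-)^2}{4P_+P_-}\,\alpha_1\beta_1\alpha_2\beta_2=S_3^2\,\alpha_1\beta_1\alpha_2\beta_2.
	\]
	By~\eqref{eq:FibreIntegral} the fibre integral has the density \(\varrho+\partial_{h_3}^2(S_3^2\varrho)\).
	By~\eqref{eq:ChiLeading} the leading term of \(\chi^{-1/2}d\Omega\) is a constant times \(Q^{-3}\varrho\,dq\,dh\).
	Definition~\ref{defn:Xi} now gives
	\[
		\lim_{q\to0}\frac\Xi Q\doteq1+\sqrt\Delta\;S_3^2\,\partial_{h_3}^2\Delta^{-1/2}.
	\]
	We have \(S_3^2\partial_{h_3}^2=(\xi_3^2-1)\partial_{\xi_3}^2+2\xi_3\partial_{\xi_3}\), and~\eqref{eq:DeltaSquare} yields
	\[
		\partial_{\xi_3}\Delta^{-1/2}=-(\xi_3+\xi_1\xi_2)\Delta^{-3/2},\qquad
		\partial_{\xi_3}^2\Delta^{-1/2}=2\Delta^{-3/2}+3S_1^{-2}S_2^{-2}\Delta^{-5/2}.
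	\]
	Therefore the limit is proportional to
	\[
		1-\frac{2+2\xi_1\xi_2\xi_3}{\Delta}+\frac3{S^2\Delta^2}.
	\]
	The claim follows from \(\Delta=\sigma+2+2\xi_1\xi_2\xi_3\).
\end{proof}
\begin{rem}
	The computation singles out the third node, but the result is symmetric in all three, as modular invariance requires.
\end{rem}

\section{Theta constants}
Let \(\cG\) be the set of three dimensional linear subspaces \(G\subset\F_2^6\) that consist of even characteristics.
They are Lagrangian for the symplectic form.
If \(\overline W\) is the image of \(G\) under \((a,b)\mapsto a\), then
\[
	G=\{(a,\,Ta+b)\mid a\in\overline W,\ b\in\overline W^\perp\}
\]
for an alternating matrix \(T\), of which only the restriction to \(\overline W\) matters.
Counting by the dimension of \(\overline W\), the set \(\cG\) has \(1+7+14+8=30\) elements.
The group \(\Gamma_\theta\) acts linearly on characteristics and permutes \(\cG\).
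We attach to each \(G\) a product of theta constants with a definite sign.

\begin{lemma}\label{lemma:Orbit}
	Let \(R=\theta^4\prod_{a\in\{0,1\}^3}\theta[a,0]\), a form of weight \(6\).
	Its orbit under \(\Gamma_\theta\) consists of thirty forms \(R_G\doteq\theta^4\prod_{m\in G}\theta[m]\), one for each \(G\in\cG\).
	They are the functions \(R_W(\Omega+T)\), where \(T\) is a symmetric integral matrix with zero diagonal, \(W\subset\Z^3\) is a primitive sublattice of rank \(k\), and
	\begin{equation}\label{eq:RW}
		R_W=(-1)^{k+1}\,\theta^4\prod_{a\in W/2W}\ \prod_{b\in W^\perp/2W^\perp}\theta[a,b].
	\end{equation}
\end{lemma}
\begin{proof}
	Apply to \(R\) the inversion in the last \(3-k\) variables, which lies in \(\Gamma_\theta\).
	By Poisson summation it takes \(\theta[(a',a''),0]\) to \(\theta[(a',0),(0,a'')]\), multiplied by the automorphy factor and by \(\pm e^{-\pi\ic(3-k)/4}\).
	This constant is the same for all twelve factors of \(R\), and its twelfth power is \((-1)^{k+1}\).
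	So \(R_W\) is in the orbit for \(W=\Z^k\times0\).
	The other \(W\) are reached by \(\theta[a,b](H^T\Omega H)=\theta[Ha,H^{-T}b](\Omega)\) with \(H\in\GL_3(\Z)\).
	The translation by \(T\) changes \((a,b)\) into \((a,b+Ta)\), so every \(G\) occurs.

	It remains to show that the stabilizer in \(\Gamma_\theta\) of \(\{(a,0)\}\in\cG\) fixes \(R\).
	Consider the following three types of transformations:
	the maps \(\Omega\mapsto H^T\Omega H\);
	the translations by \(2T\), for any symmetric integral \(T\);
	and the conjugates under \(\Omega\mapsto-\Omega^{-1}\) of the translations with even diagonal.
	They include generators of \(\Gamma(2)\), see~\cite[Appendix to II.5]{Mum}, and they generate the stabilizer modulo~\(2\).
	Hence they generate the stabilizer.
	The first type permutes the factors of \(R\).
	The second multiplies \(\theta[a,0]\) by \(\ic^{\,a^TTa}\), and \(\sum_aa^TTa\) is divisible by \(4\).
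	The third fixes \(R\), because a translation with even diagonal fixes every \(\theta[0,b]\).
\end{proof}
The reciprocals of such products of eight theta constants are essentially the Göpel invariants of~\cite{Cob}.
They were used in~\cite{Tsu} to construct a Siegel modular form of weight \(28\).
We put \(p_n=\sum_{G\in\cG}R_G^{-n}\).

\begin{lemma}\label{lemma:InV}
	The forms \(\theta^{16}\chi\,p_1^3\), \(\theta^{16}\chi\,p_1p_2\) and \(\theta^{16}\chi\,p_3\) belong to \(\cV\).
\end{lemma}
\begin{proof}
	They are holomorphic on \(\HH^\circ\), and of weight \(8+18-18=8\) for \(\Gamma_\theta\) by Lemma~\ref{lemma:Orbit}.
	We verify the condition of Lemma~\ref{lemma:Criterion}.
	A transform under \(\Gamma\) is a linear combination of terms \(\theta[m]^4\chi/(P_1P_2P_3)\).
	Here each \(P_i\) is the product of the theta constants over a coset of a Lagrangian subspace, and the coset consists of even characteristics.

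	Near a one-nodal quartic \(q_1^2\) is a local equation of the discriminant, and the entries of \(\Omega\) other than \(\Omega_{11}\) are holomorphic.
	Each \(\theta[a,b]\) with \(a\in\{0,1\}^3\) is \(q_1^{a_1/4}\) times a holomorphic function of \(q_1\) and these entries.
	By Klein's formula, see~\cite{LRZ}, \(\chi\) is a unit times the square of the discriminant, that is, a unit times \(q_1^4\).
	As \(16\) even characteristics have \(a_1=1\), all \(36\) holomorphic factors are units.

	In each of the cosets at most four characteristics have \(a_1=1\).
	Otherwise the affine function \(a_1\) would equal \(1\) on the whole coset.
	The Lagrangian subspace would then be orthogonal to \((0,\be_1)\) and hence contain it.
	But adding \((0,\be_1)\) to a characteristic with \(a_1=1\) changes its parity.
	It follows that \(1/P_i=O(q_1^{-1})\), and every term is \(O(q_1)\).
\end{proof}

For the leading coefficients of these three forms we introduce
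\[
	w_0=\frac{s_1s_2s_3-c_1c_2c_3}{M_0},\qquad w_k=\frac{s_kc_ic_j-c_ks_is_j}{M_k}.
\]
Let \(Y=C_1S_2S_3-S_1C_2C_3\).
Multiplying out and using~\eqref{eq:X} gives
\begin{align*}
	w_0+w_1&=\frac{-2S_2S_3}{X+S_1},& w_2+w_3&=\frac{2S_2S_3}{X-S_1},&
	w_0w_1&=\frac{Y-S_1}{X+S_1},& w_2w_3&=\frac{Y+S_1}{X-S_1}.
\end{align*}
Furthermore \(XY+S_1^2=S_2^2S_3^2-S_1^2S_2^2-S_1^2S_3^2\).
The first three elementary symmetric functions of \(w_0,\dots,w_3\) are therefore
\begin{equation}\label{eq:E}
	E_1=\frac4{S\Delta},\qquad E_2=-\frac{2\sigma}\Delta,\qquad E_3=-E_1.
\end{equation}

\begin{lemma}\label{lemma:Limits}
	The limits \(x_G=\lim_{q\to0}2^9QS/R_G\) exist.
	Thirteen of them are zero, and the other seventeen are
	\[
		\frac{w_\mu\pm1}2\quad(0\leq\mu\leq3),\qquad\frac{w_\mu+w_{\mu'}}2\quad(0\leq\mu<\mu'\leq3),\qquad\pm1,\qquad\frac{E_1}2.
	\]
\end{lemma}
\begin{proof}
	By~\eqref{eq:ThetaLeading} the form \(R_G\) is a unit times the product of those \(q_k\) for which \(a_k\) is not identically zero on \(\overline W\).
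	So \(x_G=0\) if \(\overline W\) lies in a coordinate plane.

	Next consider the translation \(h_k\mapsto h_k+\pi\ic\).
	It replaces \((c_k,s_k)\) by \(\ic(s_k,c_k)\), and hence \((S,w_0,w_k,w_i,w_j)\) by \(-(S,w_k,w_0,w_j,w_i)\).
	If \(x_G\) is an affine function of the \(w_\mu\), then the limit for the translate of \(R_G\) is obtained by exchanging \(w_0\leftrightarrow w_k\) and \(w_i\leftrightarrow w_j\), and changing the sign of the constant term.
	Four cases remain, and we evaluate them with~\eqref{eq:ThetaLeading}, \eqref{eq:X} and~\eqref{eq:RW}.
	\begin{itemize}
		\item For \(W=\Z^3\) we have \(R_W\sim2^{12}Q\,c_1c_2c_3M_0\).
		The limit is \(s_1s_2s_3/M_0=(w_0+1)/2\).
		The eight translates give all \((w_\mu\pm1)/2\).
		\item For \(W=\{a_2=a_3\}\) take \(a=0,\ \be_1,\ \be_2+\be_3,\ (1,1,1)\) and \(b=0,\ \be_2-\be_3\).
		Then \(R_W\sim-2^{12}Q\,c_1s_1M_0M_1=-2^9QS_1(X+S_1)\).
		The limit is \((w_0+w_1)/2\), and the other translate gives \((w_2+w_3)/2\).
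		The planes \(a_1=a_3\) and \(a_1=a_2\) give the remaining four sums.
		\item For \(W=\{a_1-a_2+a_3=0\}\) take \(a=0,\ (1,1,0),\ (0,1,1),\ (1,0,-1)\) and \(b=0,\ (1,-1,1)\).
		For the second \(b\) we have \(\theta[(1,0,-1),b]=-\theta[(1,0,1),b]\).
		Thus \(R_W\sim2^{12}Q\prod_kc_ks_k=2^9QS\).
		The limit is \(1\), and the other translate gives \(-1\).
		\item For \(W=\Z(1,1,1)\) we have \(R_W\sim2^{12}Q\,M_0M_1M_2M_3=2^8QS^2\Delta\).
		The limit is \(2/(S\Delta)=E_1/2\).\qedhere
	\end{itemize}
\end{proof}

\begin{thm}\label{thm:Main}
	The forms \(\theta^{16}\chi\,p_1^3\), \(\theta^{16}\chi\,p_1p_2\) and \(\theta^{16}\chi\,p_3\) are a basis of \(\cV\).
	Normalize \(\psi_3\) such that equality holds in Proposition~\ref{prop:LeadingCoefficient}.
	Then the three-loop superstring measure is given by~\eqref{Main}, that is,
	\[
		\Xi=\frac{\theta^{16}\chi}{2^{17}\,3^3}\,\bigl(144\,p_3-p_1^3\bigr).
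	\]
\end{thm}
\begin{proof}
	By Newton's identities and \(E_3=-E_1\) we have
	\[
		\sum_\mu w_\mu^2=E_1^2-2E_2,\qquad\sum_\mu w_\mu^3=E_1^3-3E_1E_2-3E_1.
	\]
	Summing over the four groups in Lemma~\ref{lemma:Limits} gives
	\begin{align*}
		\textstyle\sum_G x_G&=E_1+\tfrac32E_1+0+\tfrac12E_1=3E_1,\\
		\textstyle\sum_G x_G^2&=\textstyle\tfrac12\bigl(\sum w_\mu^2+4\bigr)+\tfrac14\bigl(3\sum w_\mu^2+2E_2\bigr)+2+\tfrac14E_1^2=\tfrac32E_1^2-2E_2+4,\\
		\textstyle\sum_G x_G^3&=\textstyle\tfrac14\bigl(\sum w_\mu^3+3E_1\bigr)+\tfrac38E_1\sum w_\mu^2+0+\tfrac18E_1^3=\tfrac34E_1^3-\tfrac32E_1E_2.
	\end{align*}
	Write \(\ell(F)=\lim_{q\to0}F/Q\).
	By~\eqref{eq:ChiLeading} and~\eqref{eq:E} we have \(\theta^{16}\chi/(2^9QS)^3\sim2^{13}Q/E_1\).
	Hence
	\begin{equation}\label{eq:Basis}
		\begin{split}
			\ell(\theta^{16}\chi\,p_1^3)&=2^{13}\cdot27E_1^2,\\
			\ell(\theta^{16}\chi\,p_1p_2)&=2^{13}\bigl(\tfrac92E_1^2-6E_2+12\bigr),\\
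			\ell(\theta^{16}\chi\,p_3)&=2^{13}\bigl(\tfrac34E_1^2-\tfrac32E_2\bigr).
		\end{split}
	\end{equation}
	The functions \(1\), \(E_2\) and \(E_1^2\) have poles of orders \(0\), \(1\) and \(2\) along \(\Delta=0\).
	So the right hand sides of~\eqref{eq:Basis} are linearly independent.
	By Lemma~\ref{lemma:InV} and Theorem~\ref{thm:DFS} the three forms are a basis of \(\cV\), and \(\ell\) is injective on \(\cV\).
	Finally
	\[
		\ell\bigl(\theta^{16}\chi\,(144p_3-p_1^3)\bigr)=2^{13}\bigl(81E_1^2-216E_2\bigr)=2^{17}\,3^3\Bigl(\frac\sigma\Delta+\frac3{S^2\Delta^2}\Bigr).
	\]
	Since \(\Xi\in\cV\), the formula follows from Proposition~\ref{prop:LeadingCoefficient}.
\end{proof}

\begin{rem}
	Proposition~\ref{prop:LeadingCoefficient} was derived without Theorem~\ref{thm:DFS}.
	That its result lies in the span of~\eqref{eq:Basis} is thus a check on both.
\end{rem}
\begin{rem}
	The ansatz of~\cite{CDG} is a holomorphic cusp form, see~\cite{OPSY}, and lies in \(\cV\) by Lemma~\ref{lemma:Criterion}.
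	Its leading coefficient has no pole and must therefore be constant.
	By~\eqref{eq:Basis} the ansatz is a multiple of \(\theta^{16}\chi\,(18p_1p_2-p_1^3-72p_3)\).
	So the ansatz and the measure are two different cubics in the same thirty functions.
\end{rem}

\begin{cor}
	The measure does not factorize.
	More precisely, replace \(\Omega_{13}\) and \(\Omega_{23}\) by \(\varepsilon\Omega_{13}\) and \(\varepsilon\Omega_{23}\).
	As \(\varepsilon\to0\), the form \(\Xi\) does not tend to a function of the two diagonal blocks alone.
\end{cor}
\begin{proof}
	Divide each theta constant by \(\prod_kq_k^{a_k/4}\).
	The six with \(a_3=b_3=1\) vanish identically at \(\varepsilon=0\), and we divide these also by \(\varepsilon\).
	For general \(h\) the quotients are holomorphic and non-zero at \(q=\varepsilon=0\), by~\eqref{eq:ThetaLeading}.
	So \(\Xi/Q\) is a power of \(\varepsilon\) times a holomorphic function of \((q,\varepsilon)\).
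	If the limit \(\varepsilon\to0\) exists, then \(\Xi/Q\) is holomorphic and this limit commutes with \(q\to0\).
	But the function in Proposition~\ref{prop:LeadingCoefficient} tends to
	\[
		\frac{h_1^2+h_2^2}{h_1^2+h_2^2+2\xi_3h_1h_2}+\frac{3(\xi_3^2-1)\,h_1^2h_2^2}{(h_1^2+h_2^2+2\xi_3h_1h_2)^2},
	\]
	which depends on \(h_1/h_2\).
\end{proof}

\section{The hyperelliptic locus}
By Theorem~\ref{thm:Main} the function \(\theta^{-4}\chi^2\,\Xi\) is a polynomial in theta constants.
On the other hand \(\chi\,\Xi\) is not holomorphic, since its leading coefficient has a pole along \(\Delta=0\).
So \(\Xi\) has double poles along the divisors \(\theta[m]=0\) with \(m\neq0\), and vanishes at the general point of \(\theta=0\), in accordance with~\cite[Appendix C.4]{W15}.
These poles are not integrable.
This raises the question whether \(\Xi\) determines integrals over \(\SM_3\), or whether a term supported on the hyperelliptic locus has been lost.

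For an even characteristic \(m\) let \(\psi[m]\), \(\hat\Omega[m]\) and \(\Xi[m]\) be the objects that belong to the spin structure \(m\).
Thus \(\Xi[m]=\Xi|\gamma\) if \(\gamma\in\Gamma\) takes \(m\) to \(0\).
Around a hyperelliptic curve there are coordinates \((x,y)\), with \(y\in\C^5\), on Teichmüller space and \((s,y)\) on \(\HH\) such that the period map is \(s=x^2\).
The form \(\chi\) is a unit times \(s\).
For a smooth function \(f\) with compact support in such a chart of \(\HH\) we consider
\[
	Z_{m,m'}(f)=\int\psi[m]\;\overline{\psi[m']}\;f\bigl(\hat\Omega[m],\overline{\hat\Omega[m']}\bigr).
\]
To define this Berezin integral, extend \((x,y)\) to coordinates \((x,y|\eta)\) and \((x,y|\eta')\) for the two spin structures.
Then expand \(f\) in the nilpotent parts of its arguments, and integrate over \(x\), \(y\), \(\eta\) and \(\bar\eta'\).
We show below that the integrand is smooth.
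As it has compact support, the integral does not depend on the coordinates.

\begin{thm}\label{thm:FinitePart}
	With a constant that does not depend on \(m\), \(m'\) or \(f\),
	\[
		Z_{m,m'}(f)\doteq\left.\int_\HH|s|^{2\lambda}\,f\;\frac{\Xi[m]\,\overline{\Xi[m']}}{|\chi|}\;|d\Omega|^2\,\right|_{\lambda=0}.
	\]
	The right hand side is defined by analytic continuation from large \(\operatorname{Re}\lambda\) and is regular at \(\lambda=0\).
\end{thm}
\begin{proof}
	Write \(\hat\Omega[m]=\Omega(x,y)+\nu\).
	There are four odd coordinates, so \(\nu^K=0\) for \(|K|>2\).
	We claim that \(\nu^K\psi[m]\) is holomorphic.
	This is clear if \(\theta[m]\) does not vanish at the hyperelliptic curve.
	Otherwise we use~\cite[Section 4, in particular Theorem 4.14]{FKP19}.
	It provides an even holomorphic function \(\phi\) such that \(\phi\,\hat\Omega[m]\) is holomorphic and \(\hat\omega_1\wedge\hat\omega_2\wedge\hat\omega_3\) is \(\phi^2\) times a frame of \(\Ber_1\).
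	Hence \(\phi\nu\) and \(\phi^{-10}\psi[m]\) are holomorphic, and the claim follows.

	The integral over \(\eta\) therefore produces a differential operator \(\sum_{|K|\leq2}a_K(x,y)\,\partial^K\) in the variables \((s,y)\), with holomorphic coefficients.
	Let \(b_L\) be the corresponding coefficients for \(m'\).
	Decompose \(a_K=a_K^+(s,y)+x\,a_K^-(s,y)\), and likewise \(b_L\).
	Adding the two sheets \(\pm x\) gives
	\begin{equation}\label{eq:Sheets}
		Z_{m,m'}(f)\doteq\sum_{K,L}\int\Bigl(\frac{a_K^+\,\overline{b_L^+}}{|s|}+a_K^-\,\overline{b_L^-}\Bigr)\,\partial^K\bar\partial^Lf\;|ds\,dy|^2.
	\end{equation}
	Away from \(s=0\), formula~\eqref{eq:FibreIntegral} says that
	\[
		\frac12\sum_K(-\partial)^K\bigl(s^{-1/2}a_K^++a_K^-\bigr)\,ds\,dy=\Xi[m]\,\chi^{-1/2}\,d\Omega.
	\]
	The right hand side changes sign around \(s=0\), so \(\sum_K(-\partial)^Ka_K^-=0\).
	Hence the second summand in~\eqref{eq:Sheets} contributes zero, by integration by parts.

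	In the first summand insert \(|s|^{2\lambda}\).
	The integral is holomorphic for \(\operatorname{Re}\lambda>-\frac12\).
	For large \(\operatorname{Re}\lambda\) we may integrate by parts.
	The terms in which no derivative falls on \(|s|^{2\lambda}\) add up to the integral in the statement.
	All other terms carry a factor \(\lambda\).
	Every term is a polynomial in \(\lambda\) times the value of a distribution \(s^{\lambda-1/2-j}\,\bar s^{\,\lambda-1/2-k}\), with \(j,k\in\Z\), on a test function.
	These distributions are meromorphic in \(\lambda\), with poles only where both exponents are negative integers.
	They are regular at \(\lambda=0\), so the terms with a factor \(\lambda\) vanish there.
\end{proof}

\begin{cor}\label{cor:Vacuum}
	Let \(f\) be a smooth \(\Gamma\)-invariant function on \(\HH\) whose support is compact modulo \(\Gamma\) and consists of period matrices of smooth curves.
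	Then the three-loop vacuum integral of the type II superstring with cutoff \(f\) vanishes:
	\[
		\int\sum_{m,m'}\frac{\psi[m]\;\overline{\psi[m']}}{\det\bigl(\hat\Omega[m]-\overline{\hat\Omega[m']}\bigr)^5}\;f\bigl(\hat\Omega[m],\overline{\hat\Omega[m']}\bigr)=0.
	\]
\end{cor}
\begin{proof}
	For the definition of the integrand see~\cite[Section 2.1]{FKP24}.
	Use a partition of unity on \(\HH/\Gamma\) and absorb the determinant into the test function.
	Apply Definition~\ref{defn:Xi} away from the hyperelliptic locus and Theorem~\ref{thm:FinitePart} near it.
	Each piece becomes the integral, or the finite part of the integral, of a multiple of \(|\sum_m\Xi[m]|^2\).
	This sum is zero by~\cite[Section 5.1]{DFS}.
	Indeed, it defines an invariant of degree \(24\) of ternary quartics that vanishes on the discriminant, which is irreducible of degree \(27\).
\end{proof}

\addsec{Summary}
We have integrated the four gravitino modes out of the super Mumford form of genus three.
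The result is the rational function~\eqref{Main} of theta constants.
The integral was computed exactly on a sphere with three nodes, and this single limit determines the measure within the three dimensional space of~\cite{DFS}.

The same space contains the holomorphic ansatz of~\cite{CDG}.
The measure differs from it by having double poles and by failing to factorize.
In spite of the poles, the formula determines the integral of every compactly supported function of the super period matrices, also across the hyperelliptic locus.

Corollary~\ref{cor:Vacuum} concerns cutoffs that are functions of the super period matrices.
Near a separating node such a cutoff differs from one defined by the gluing parameter.
The comparison of the two, which a complete definition of the three-loop amplitude requires, is not carried out here.

\end{document}
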